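\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title[CLT of the smoothed spectral distribution]{Sample covariance matrices: a short proof of the CLT for the smoothed empirical spectral distribution}
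\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the central limit theorem (CLT) of Pan, Shao and Zhou for the smoothed empirical spectral distribution of sample covariance matrices, and we deduce their CLT for smoothed quantiles. The samples are added one at a time while the spectral parameter moves along a straight line. The proof uses six moments instead of thirty-two, needs no analyticity of the kernel, and allows bandwidths down to $n^{-1}\ln^8n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_{ij}$, $i,j\ge1$, be i.i.d.\ real random variables with mean zero and variance one, and put
$$
\bA_n=\frac1n\bX_n\bX_n^T,\qquad \bX_n=(X_{ij})_{p\times n}.
$$
If $\lambda_1,\dots,\lambda_p$ are the eigenvalues of this sample covariance matrix, its empirical spectral distribution (ESD) is
$$
F^{\bA_n}(x)=\frac1p\,\#\{i:\lambda_i\le x\}.
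$$
When $p/n$ has a positive limit, $F^{\bA_n}$ converges to the Marchenko--Pastur (MP) law \cite{MP,BSbook}. Its integrals against fixed analytic functions satisfy a CLT \cite{BS04}. The ESD at a point has Gaussian fluctuations of the larger order $\sqrt{\ln n}/n$, as is known for Gaussian entries and for entries sharing their first four moments; see \cite{Su,Da}.

Jing, Pan, Shao and Zhou \cite{JPSZ} introduced the kernel estimators
\begin{equation}\label{Fn}
f_n(x)=\frac1{ph}\sum_{i=1}^pK\Big(\frac{x-\lambda_i}{h}\Big),\qquad F_n(x)=\int_{-\infty}^xf_n(y)\,dy,
\end{equation}
and Pan, Shao and Zhou \cite{PSZ} proved a CLT for $F_n$ with bandwidth $h$ close to $n^{-1/2}$. Their proof rests on long expansions of the second and third moments of the resolvent trace, and of traces of products of up to four resolvents. The route that has since become standard at mesoscopic scales combines a cumulant expansion with the Helffer--Sj\"ostrand formula. See Landon and Sosoe \cite{LS} for Wigner matrices and Li, Schnelli and Xu \cite{LSX} for sample covariance matrices. That route takes as input optimal local laws such as those of \cite{PY,BEKYY}, whose proofs are long, and it is formulated for entries with moments of all orders.

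Our aim is to prove the CLT for $F_n$ directly. Apart from the formula for the Stieltjes transform of the MP law, we quote only a moment bound for quadratic forms and the martingale CLT. The one local estimate that we need is proved here in about a page.

The method has several sources. Adding rank-one terms and following the characteristics of the resulting equation goes back to Marchenko and Pastur \cite{MP}. Huang and Landon \cite{HL} and von Soosten and Warzel \cite{SW} combined characteristics and stopping times to obtain local laws along diffusions. Henheik and Knowles \cite{HK} do so along a jump process that ends exactly at the Erd\H{o}s--R\'enyi graph. Shifting a real spectral parameter after each rank-one update is the barrier method of Batson, Spielman and Srivastava \cite{BSS}, which was applied to extreme sample eigenvalues in \cite{SV,CT}. Campbell \cite{Ca} studies a counting function in a Gaussian model by following the log-determinant along a characteristic, and Section \ref{mart} below is a discrete counterpart of that computation. The use of $\cosh|\cdot|$ as a Lyapunov function is taken from Pinelis \cite{Pi}. We have not seen these ideas combined in the present way.

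\section{Main results}

Assume that $c_n=p/n\to c\in(0,1)$, and let $a=(1-\sqrt c)^2$ and $b=(1+\sqrt c)^2$. We write $\F_c$ for the distribution function of the MP law, whose density is
$$
f_c(x)=(2\pi cx)^{-1}\sqrt{(b-x)(x-a)},\qquad a\le x\le b.
$$
For $z$ in the upper half-plane $\C^+$ set
\begin{equation}\label{gdef}
g=g(z)=c_n\int\frac{d\F_{c_n}(\lambda)}{\lambda-z},\qquad \beta=\beta(z)=\frac1{1+g}.
\end{equation}
Then $g\in\C^+$, and the MP equation \cite[Chapter 3]{BSbook} reads
\begin{equation}\label{MPeq}
z=-\frac{c_n}{g}+\beta,\qquad\text{that is,}\qquad zg^2+(z+c_n-1)g+c_n=0.
\end{equation}
The kernel $K$ is real and absolutely continuous, may change sign, and satisfies
\begin{equation}\label{ker}
\int K(t)\,dt=1,\qquad \int tK(t)\,dt=0,\qquad \int\big(t^2|K(t)|+|K'(t)|\big)\,dt<\infty.
\end{equation}
In particular $K$ is bounded.

\begin{theorem}\label{th1}
Assume that
\begin{itemize}
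\item[1)] $h=h(n)\in(0,1)$ satisfies $nh\ge\ln^8n$ for large $n$, and $nh^2/\sqrt{\ln h^{-1}}\to0$;
\item[2)] $K$ satisfies \eqref{ker};
\item[3)] $\E X_{11}=0$, $\E X_{11}^2=1$, $\E X_{11}^4=3$, $\E X_{11}^6<\infty$ and $c_n\to c\in(0,1)$.
\end{itemize}
Let $x_1,\dots,x_d$ be distinct points of $(a,b)$, or nonrandom sequences converging to such points. Then the vector
\begin{equation}\label{clt}
\frac{\pi p}{\sqrt{\ln h^{-1}}}\big(F_n(x_j)-\F_{c_n}(x_j)\big),\qquad j=1,\dots,d,
\end{equation}
converges in distribution to $N(0,I_d)$. If moreover $nh^2\to\infty$, the factor in \eqref{clt} may be replaced by $\sqrt2\,\pi p/\sqrt{\ln n}$.
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 1]{PSZ} imply ours. There one has in addition $nh^2\to\infty$, $\E X_{11}^{32}<\infty$, and analyticity and further decay of $K$.
\end{remark}

\begin{remark}
In \cite[Theorems 1 and 2]{PSZ} the normalizing factors are printed with $n$ in place of $p$. Since \eqref{Fn} averages over $p$ eigenvalues, this is a slip: Theorem \ref{th1} shows that the factor $\sqrt2\,\pi n/\sqrt{\ln n}$ gives the covariance $c^{-2}I_d$. The contour integrals analysed in \cite{PSZ} involve $\tr(\bA_n-z)^{-1}$ and so represent $pF_n$, as here.
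\end{remark}

For $0<\alpha<1$ let $x_\alpha=\F_{c_n}^{-1}(\alpha)$, $x_*=\F_c^{-1}(\alpha)$ and $x_{n,\alpha}=\inf\{x:F_n(x)\ge\alpha\}$. The quantile CLT \cite[Theorem 2]{PSZ} also follows.

\begin{theorem}\label{th2}
In addition to 1)--3), assume that $nh^2\to\infty$ and $\int|tK'(t)|\,dt<\infty$. Then, in distribution,
$$
\frac{p}{\sqrt{\ln n}}(x_{n,\alpha}-x_\alpha)\longrightarrow N\Big(0,\frac1{2\pi^2f_c^2(x_*)}\Big).
$$
\end{theorem}

The separate results of \cite{PSZ} on the density estimator $f_n$ are not treated here.

Section \ref{rate} estimates resolvent traces. Section \ref{mart} approximates the Poisson integral of the ESD by a martingale. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{pf1} and \ref{pf2}, and the Appendix states the two standard lemmas that we use.

The reason the proof is short is one cancellation. Let $\bR$ be the current resolvent, with $n^{-1}\tr\bR$ close to $g$. Adding a sample $\bs$ changes the log-determinant by
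$$
\ln(1+\bs^T\bR\bs)\approx\ln(1+g)+\beta(\bs^T\bR\bs-g).
$$
Moving the spectral parameter by $\beta/n$ changes it by about $-\beta n^{-1}\tr\bR$. The random part of the sum is the centered quadratic form $\beta(\bs^T\bR\bs-n^{-1}\tr\bR)$, which is a martingale difference, and its covariance is given by the resolvent identity. Moreover, the parameter comes close to the real axis only in the last steps, so the remainders can simply be added up.

\section{The convergence rate of the resolvent trace}\label{rate}

Fix a compact interval $I\subset(a,b)$. Throughout, $n$ is large, and $M$ denotes positive constants that do not depend on $n$, on the step $k$ or on the spectral parameters. We write $s\asymp t$ if $t/M\le s\le Mt$. The symbol $\|\cdot\|_q$ is the $L^q(\P)$ norm, $O_2(t)$ is a random variable with $L^2$ norm at most $Mt$, and $\|\cdot\|_F$ is the Frobenius norm. Put
$$
\ell=\ln^2n,\qquad \eta=\ell^2/n,\qquad N_k=\ell^2+n-k,
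$$
so that
\begin{equation}\label{sums}
\sum_{k=1}^nN_k^{-1}\le M\ln n,\qquad \sum_{k=1}^nN_k^{-3/2}\le M,\qquad \sum_{k=1}^n\ell^2N_k^{-2}\le M.
\end{equation}
Let $\Omega=\{u+iv:u\in I,\ \eta\le v\le2\eta\}$, and let $\Omega'$ be the set of points within distance $\eta/2$ of $\Omega$. For $z=u+iv\in\Omega'$, the roots of the quadratic in \eqref{MPeq} are uniformly close to $\big(1-c-u\pm i\sqrt{(u-a)(b-u)}\big)/(2u)$. Hence $g$ stays in a fixed compact subset of $\C^+$, and
$$
|\beta|\asymp1,\qquad \rho:=-\Im\beta=|\beta|^2\Im g\asymp1.
$$
The path of the spectral parameter is
\begin{equation}\label{path}
z_k=-\frac{c_n}{g}+\frac kn\beta,\qquad v_k=\Im z_k,\qquad 0\le k\le n.
\end{equation}
By \eqref{MPeq} it ends at $z_n=z$. Also $v_{k-1}=v_k+\rho/n$, so $nv_k\asymp N_k$ on $\Omega'$.

Let $\bs_k$ be the $k$th column of $n^{-1/2}\bX_n$, and let $\E_k$ be the conditional expectation given $\bs_1,\dots,\bs_k$. Set $\bS_k=\sum_{j\le k}\bs_j\bs_j^T$, so that $\bS_0=0$ and $\bS_n=\bA_n$. Define
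$$
\bR_k=(\bS_{k-1}-z_k)^{-1},\qquad \delta_k=\frac1n\tr\bR_k-g,\qquad
\varepsilon_k=\bs_k^T\bR_k\bs_k-\frac1n\tr\bR_k.
$$
We display the dependence on $z$ only when it is needed. For the resolvent $\bR$ of a real symmetric matrix at $\zeta\in\C^+$, and a real vector $\bs$, the spectral theorem gives
\begin{equation}\label{ward}
|\tr\bR^2|\le\|\bR\|_F^2=\frac{\Im\tr\bR}{\Im\zeta},\qquad
|\bs^T\bR^2\bs|\le\frac{\Im(\bs^T\bR\bs)}{\Im\zeta}.
\end{equation}

\begin{proposition}\label{local}
For each fixed $q\ge1$, uniformly in $z\in\Omega'$ and $1\le k\le n$,
$$
\|\delta_k\|_q\le M\ell/N_k,\qquad \|\tr(\bA_n-z)^{-1}\|_q\le Mn.
$$
\end{proposition}

\begin{proof}
Let $\bG_k=(\bS_k-z_k)^{-1}$, $T_k=\tr\bG_k-ng$ and $W_k=v_kT_k$. Then $W_0=0$, because $\tr\bG_0=-p/z_0=ng$. We examine step $k$ on the event $|W_{k-1}|\le\ell$, on which $|T_{k-1}|/n\le M\ell/N_k\le M/\ell$.

\emph{Moving the parameter.} Since $|z_k-z_{k-1}|\le M/n\le v_k$, we have $|\lambda-z_{k-1}|\le2|\lambda-z_k|$ for all real $\lambda$. Thus \eqref{ward} gives
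$$
\|\bR_k\|_F^2\le4\|\bG_{k-1}\|_F^2\le Mn/v_k.
$$
The resolvent identity, applied twice, gives $\bR_k-\bG_{k-1}=\frac\beta n\bR_k^2-\frac{\beta^2}{n^2}\bR_k^2\bG_{k-1}$. Therefore
\begin{equation}\label{shift}
n\delta_k=T_{k-1}+\frac\beta n\tr\bR_k^2+O\Big(\frac1{N_kv_k}\Big),
\end{equation}
and in particular
\begin{equation}\label{delta}
|\delta_k|\le|T_{k-1}|/n+M/N_k\le M\ell/N_k.
\end{equation}
So $\hat\beta=(1+g+\delta_k)^{-1}$ is bounded, and $\beta-\hat\beta=\beta\hat\beta\delta_k$.

\emph{Adding the sample.} By the Sherman--Morrison formula and \eqref{ward},
$$
T_k=n\delta_k-\gamma,\qquad \gamma=\frac{\bs_k^T\bR_k^2\bs_k}{1+\bs_k^T\bR_k\bs_k},\qquad |\gamma|\le\frac1{v_k}.
$$
The denominator of $\gamma$ is $\hat\beta^{-1}+\varepsilon_k$. With $\varepsilon'=\bs_k^T\bR_k^2\bs_k-n^{-1}\tr\bR_k^2$, it follows that
\begin{equation}\label{gamma}
\gamma-\frac{\hat\beta}{n}\tr\bR_k^2=\hat\beta(\varepsilon'-\varepsilon_k\gamma).
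\end{equation}
Lemma \ref{quad} gives $\E_{k-1}|\varepsilon_k|^2\le M/N_k$ and $\E_{k-1}|\varepsilon'|^2\le M/(N_kv_k^2)$. By \eqref{gamma}, the conditional variance of $\gamma$ is then at most $M/(N_kv_k^2)$. Hence $\Delta=W_k-\E_{k-1}W_k$ satisfies
\begin{equation}\label{noise}
|\Delta|\le2,\qquad \E_{k-1}|\Delta|^2\le M/N_k.
\end{equation}
The conditional mean of \eqref{gamma} is $-\hat\beta\,\E_{k-1}[\varepsilon_k(\gamma-\E_{k-1}\gamma)]$, which is $O(1/(N_kv_k))$ by the Cauchy--Schwarz inequality. Together with \eqref{shift} this yields
$$
\E_{k-1}T_k=T_{k-1}+\beta\hat\beta\,\delta_k\,\frac1n\tr\bR_k^2+O\Big(\frac1{N_kv_k}\Big).
$$

\emph{The drift.} By \eqref{ward},
$$
v_k\Big|\beta\hat\beta\,\frac1n\tr\bR_k^2\Big|\le|\beta\hat\beta|\Im(g+\delta_k)\le\rho+M|\delta_k|.
$$
Now use \eqref{delta}, which also gives $|\delta_k|^2\le M/N_k$. Since $v_k+\rho/n=v_{k-1}$, we get
\begin{equation}\label{drift}
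|\E_{k-1}W_k|\le\Big(v_k+\frac\rho n\Big)|T_{k-1}|+\frac M{N_k}=|W_{k-1}|+\frac M{N_k}.
\end{equation}

\emph{Conclusion.} The function $w\mapsto\cosh|w|$ is smooth on $\C=\R^2$, and its Hessian has eigenvalues $\cosh|w|$ and $\sinh|w|/|w|\le\cosh|w|$. Also $\cosh(s+t)\le e^t\cosh s$ for $s,t\ge0$. Taylor's formula at $\E_{k-1}W_k$, with \eqref{noise} and \eqref{drift}, therefore gives
$$
\E_{k-1}\cosh|W_k|\le\Big(1+\frac M{N_k}\Big)\cosh|\E_{k-1}W_k|\le e^{M/N_k}\cosh|W_{k-1}|
$$
on the event $|W_{k-1}|\le\ell$. Let $\tau$ be the first $k$ with $|W_k|>\ell$, or $\infty$ if there is none. Iterating and using \eqref{sums}, we obtain $\E\cosh|W_{n\wedge\tau}|\le n^M$. So
$$
\P(\tau\le n)\le2n^Me^{-\ell},
$$
which decays faster than any power of $n$. On $\{\tau>n\}$ we have \eqref{delta} for every $k$, and $|\tr\bG_n|\le Mn$. On the complement we use the deterministic bounds $|\delta_k|\le Mn$ and $|\tr\bG_n|\le Mn^2$. This proves both estimates.
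\end{proof}

We turn to products of two resolvents. All our quantities extend to the lower half-plane by complex conjugation. Write $w_k$ for the path \eqref{path} ending at $w$, and put
$$
C_k(z,w)=n^{-2}\beta(z)\beta(w)\tr\bR_k(z)\bR_k(w).
$$

\begin{lemma}\label{two}
Uniformly in $z,w\in\Omega$,
$$
\sum_{k=1}^n\|C_k(z,w)\|_2\le M,\qquad \Re\sum_{k=1}^nC_k(z,\bar w)=-\ln|z-\bar w|+O_2(1).
$$
\end{lemma}

\begin{proof}
Since $\beta(z)\beta(w)(g(z)-g(w))=\beta(w)-\beta(z)$, the resolvent identity gives, whenever $z_k\ne w_k$,
\begin{equation}\label{Ck}
C_k(z,w)=\frac{\beta(w)-\beta(z)+\beta(z)\beta(w)\big(\delta_k(z)-\delta_k(w)\big)}{n(z_k-w_k)}.
\end{equation}
For the first claim we may assume $z\neq w$, by continuity. With $t=k/n$, \eqref{path} gives
$$
z_k-w_k=\big(g(z)-g(w)\big)\frac{\beta(z)}{g(w)}\Big(c_n-t+\frac{c_n}{g(z)}+t\beta(w)\Big).
$$
The last factor is bounded and has imaginary part at most $c_n\Im(1/g(z))\le-1/M$. As this includes the case $k=n$, we have
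$$
|z_k-w_k|\asymp|g(z)-g(w)|\asymp|z-w|.
$$
The function $\delta_k$ is analytic on $\C^+$. Proposition \ref{local} and Cauchy's formula on circles of radius $\eta/2$ give $\|\delta_k'\|_2\le M\ell/(\eta N_k)$ on the convex set $\Omega$. Thus \eqref{Ck} yields $\|C_k(z,w)\|_2\le M/n+M/(\ell N_k)$, which has a bounded sum by \eqref{sums}.

For the second claim let $d_k=z_k-\bar w_k$. Then $|d_k|\ge\Im d_k\ge N_k/(Mn)$ and $d_{k-1}-d_k=(\beta(\bar w)-\beta(z))/n$. By \eqref{Ck} and Proposition \ref{local},
$$
\Re C_k(z,\bar w)=\Re\frac{d_{k-1}-d_k}{d_k}+O_2\Big(\frac{\ell}{N_k^2}\Big)
=\ln\Big|\frac{d_{k-1}}{d_k}\Big|+O_2\Big(\frac{\ell}{N_k^2}\Big).
$$
The sum telescopes, with $|d_0|\asymp1$ and $d_n=z-\bar w$.
\end{proof}

\section{The martingale approximation}\label{mart}

Define
$$
D=p\,(F^{\bA_n}-\F_{c_n}),\qquad P_v(t)=\frac{v}{\pi(t^2+v^2)},\qquad Y_k(z)=-\frac1\pi\Im(\beta\varepsilon_k).
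$$
The $Y_k(z)$ are martingale differences.

\begin{proposition}\label{approx}
Uniformly in $z=u+iv\in\Omega$ and $w\in\Omega$, we have $\|Y_k(z)\|_3\le MN_k^{-1/2}$ and
\begin{align}
(P_v*D)(u)&=\sum_{k=1}^nY_k(z)+O_2(1),\label{rep}\\
\sum_{k=1}^n\E_{k-1}[Y_k(z)Y_k(w)]&=-\pi^{-2}\ln|z-\bar w|+O_2(1).\label{cov}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{ward}, $n^{-2}\|\bR_k\|_F^2\le M(1+|\delta_k|)/N_k$. Let $\xi_k=\varepsilon_k+\delta_k=\bs_k^T\bR_k\bs_k-g$. Since $\ell/N_k\le N_k^{-1/2}$, Lemma \ref{quad} and Proposition \ref{local} give
\begin{equation}\label{third}
\big\|\E_{k-1}\big(|\varepsilon_k|^3+|\xi_k|^3\big)\big\|_2\le MN_k^{-3/2}.
\end{equation}
This proves the bound on $Y_k$. Next, \eqref{var} and the identity $2\Im x\Im y=\Re(x\bar y-xy)$ give
$$
\pi^2\E_{k-1}[Y_k(z)Y_k(w)]=\Re\big(C_k(z,\bar w)-C_k(z,w)\big),
$$
so \eqref{cov} follows from Lemma \ref{two}.

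It remains to prove \eqref{rep}. All arguments and logarithms below are principal values. For $\zeta\ne-1$ put $\theta(\zeta)=\arg(1+\zeta)-\Im\zeta$. Then
\begin{equation}\label{theta}
\big|\theta(\zeta)+\tfrac12\Im(\zeta^2)\big|\le M|\zeta|^3,\qquad \theta(\zeta)^2\le M|\zeta|^3.
\end{equation}
For $|\zeta|\le1/2$ this is Taylor's formula, and for $|\zeta|>1/2$ it holds because $\arg$ is bounded.

For a real symmetric matrix $\bS$ with eigenvalues $\mu_i$ and for $\zeta\in\C^+$, let $\Theta(\bS,\zeta)=\sum_i\arg(\mu_i-\zeta)$. For a real vector $\bs$,
$$
\Theta(\bS+\bs\bs^T,\zeta)-\Theta(\bS,\zeta)=\arg\big(1+\bs^T(\bS-\zeta)^{-1}\bs\big).
$$
Indeed, the two sides agree modulo $2\pi$ by the rank-one determinant formula, are continuous on $\C^+$, and vanish at $i\infty$. Both $1+\bs_k^T\bR_k\bs_k=(1+g)(1+\beta\xi_k)$ and $1+g$ have arguments in $[0,\pi)$. Hence
\begin{equation}\label{add}
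\Theta(\bS_k,z_k)-\Theta(\bS_{k-1},z_k)=\arg(1+g)+\Im(\beta\varepsilon_k+\beta\delta_k)+\theta(\beta\xi_k).
\end{equation}
Now let $\mu_i$ be the eigenvalues of $\bS_{k-1}$. The numbers $\mu_i-z_k$ and $\mu_i-z_{k-1}=\mu_i-z_k+\beta/n$ both lie in the lower half-plane, so by \eqref{theta}
\begin{equation}\label{move}
\begin{split}
\Theta(\bS_{k-1},z_k)-\Theta(\bS_{k-1},z_{k-1})&=-\sum_i\arg\Big(1+\frac{\beta}{n(\mu_i-z_k)}\Big)\\
&=-\Im(\beta g+\beta\delta_k)+r_k,
\end{split}
\end{equation}
where
$$
|r_k|\le|C_k(z,z)|+\frac{M\|\bR_k\|_F^2}{n^3v_k}\le|C_k(z,z)|+\frac{M(1+|\delta_k|)}{N_k^2}.
$$
The terms $\beta\delta_k$ in \eqref{add} and \eqref{move} cancel.

The remainders have bounded sums. First, $\sum_kr_k=O_2(1)$ by Lemma \ref{two}. Second, write $\theta_k=\theta(\beta\xi_k)$. By \eqref{theta}, \eqref{third} and \eqref{sums},
$$
\Big\|\sum_k(\theta_k-\E_{k-1}\theta_k)\Big\|_2^2\le\sum_k\E\theta_k^2\le M.
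$$
Third, \eqref{var} gives $\E_{k-1}(\beta\xi_k)^2=\beta^2\delta_k^2+2C_k(z,z)$, and so
$$
\sum_k\|\E_{k-1}\theta_k\|_2\le M\sum_k\Big(\|\delta_k\|_4^2+\|C_k(z,z)\|_2+N_k^{-3/2}\Big)\le M.
$$
We add \eqref{add} and \eqref{move}, sum over $k$, and use $\Theta(0,z_0)=p\arg(c_n/g)$. The result is
\begin{equation}\label{tele}
\Theta(\bA_n,z)=\Im\Big(p\ln\frac{c_n}g+n\ln(1+g)-n\beta g\Big)-\pi\sum_kY_k(z)+O_2(1).
\end{equation}
The expression in parentheses equals $p\int\ln(\lambda-z)\,d\F_{c_n}(\lambda)$ on $\C^+$. To see this, differentiate \eqref{MPeq} to get $g'(c_ng^{-2}-\beta^2)=1$. It follows that both functions have derivative $-ng$, and both are $p\ln(-z)+o(1)$ as $z\to i\infty$. Finally, integration by parts gives
$$
\Theta(\bA_n,z)-p\int\arg(\lambda-z)\,d\F_{c_n}(\lambda)=\int\arg(\lambda-z)\,dD(\lambda)=-\pi(P_v*D)(u).
$$
Thus \eqref{tele} is \eqref{rep}.
\end{proof}

\section{The proof of Theorem \ref{th1}}\label{pf1}

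Condition 1) implies $\eta\le h\to0$. Choose $r>0$ and $I$ so that, for large $n$, the intervals $[x_j-r,x_j+r]$ lie in $I$ and are at distance at least $r$ from one another.

The Poisson kernel has heavy tails, so we work with the combination
$$
Q(t)=2P_\eta(t)-P_{2\eta}(t)=\frac{6\eta^3}{\pi(t^2+\eta^2)(t^2+4\eta^2)}.
$$
This is a probability density with $\int t^2Q(t)\,dt\le M\eta^2$. By Proposition \ref{approx}, uniformly in $y\in I$,
\begin{equation}\label{QD}
(Q*D)(y)=\sum_k\widetilde Y_k(y)+O_2(1),\qquad \widetilde Y_k(y)=2Y_k(y+i\eta)-Y_k(y+2i\eta).
\end{equation}
In particular $\|(Q*D)(y)\|_2\le M\sqrt{\ln n}$.

\emph{A rough bound on $D$.} If $H$ is the indicator function of $[\lambda,\infty)$, Chebyshev's inequality gives
$$
|H(y)-(Q*H)(y)|\le\int_{|t|\ge|y-\lambda|}Q(t)\,dt\le\frac{M\eta^2}{(y-\lambda)^2+\eta^2}.
$$
Integrating in $\lambda$ against $p\,dF^{\bA_n}$ and $p\,d\F_{c_n}$, we find
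$$
|D(y)-(Q*D)(y)|\le M\eta\Im\big(\tr(\bA_n-y-i\eta)^{-1}+ng(y+i\eta)\big).
$$
By Proposition \ref{local} the right side is $O_2(n\eta)$. Hence
\begin{equation}\label{rough}
\sup_{y\in I}\|D(y)\|_2\le M\ell^2.
\end{equation}

\emph{Reduction to a martingale.} Let $K_h(t)=h^{-1}K(t/h)$, so that $F_n=K_h*F^{\bA_n}$. The function $\F_{c_n}$ is bounded, and its second derivative is bounded on $I$. So $|\F_{c_n}(x_j-t)-\F_{c_n}(x_j)+tf_{c_n}(x_j)|\le Mt^2$ for all real $t$, and \eqref{ker} gives
$$
p\big(F_n(x_j)-\F_{c_n}(x_j)\big)=(K_h*D)(x_j)+O(nh^2).
$$
The function $L=K_h-K_h*Q$ satisfies
$$
\int|L(t)|\,dt\le\int|K_h'(t)|\,dt\int|t|Q(t)\,dt\le\frac{M\eta}h,\qquad \int t^2|L(t)|\,dt\le Mh^2.
$$
In $\int L(t)D(x_j-t)\,dt$ we use \eqref{rough} for $|t|\le r$ and $|D|\le p$ for $|t|>r$. Since $\ell^2\eta/h=\ln^8n/(nh)\le1$, this gives $(L*D)(x_j)=O_2(1+nh^2)$.

In $(K_h*Q*D)(x_j)=\int K_h(t)(Q*D)(x_j-t)\,dt$, the range $|t|>r$ likewise contributes $O(nh^2)$, and on the rest we may use \eqref{QD}. Altogether,
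\begin{equation}\label{final}
p\big(F_n(x_j)-\F_{c_n}(x_j)\big)=\sum_{k=1}^nZ_{kj}+O_2(1+nh^2),
\end{equation}
where the variables
$$
Z_{kj}=\int_{|t|\le r/h}K(t)\widetilde Y_k(x_j-ht)\,dt
$$
are martingale differences in $k$. By condition 1), the error in \eqref{final} is $o(\sqrt{\ln h^{-1}})$ in $L^2$.

\emph{The covariance.} For $z,w\in\Omega$ we have $|z-\bar w|\asymp|\Re(z-w)|+\eta$. Expanding the product of two $\widetilde Y_k$'s produces the weights $4,-2,-2,1$, whose sum is one. Thus \eqref{cov} gives
\begin{multline*}
\sum_k\E_{k-1}[Z_{kj}Z_{kl}]\\
=-\frac1{\pi^2}\iint_{|s|,|t|\le r/h}K(s)K(t)\ln\big(|x_j-x_l-h(s-t)|+\eta\big)\,ds\,dt+O_2(1).
\end{multline*}
If $j\ne l$, the logarithm is bounded. If $j=l$, it equals $\ln h+O(1+|\ln|s-t||)$, because $\eta\le h$. This error is integrable against $|K(s)K(t)|$ on $\R^2$, since $K$ is bounded and has a second moment. Also $\int_{|t|\le r/h}K(t)\,dt=1+O(h^2)$. Therefore
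$$
\sum_k\E_{k-1}[Z_{kj}Z_{kl}]=\frac{\ln h^{-1}}{\pi^2}\,\mathbf 1_{\{j=l\}}+O_2(1).
$$
Finally, $\sum_k\E|Z_{kj}|^3\le M\sum_kN_k^{-3/2}\le M$. So Lemma \ref{mclt} applies to every nonzero linear combination of the sums $\pi(\ln h^{-1})^{-1/2}\sum_kZ_{kj}$. With \eqref{final} and the Cram\'er--Wold device, this proves the convergence of \eqref{clt}.

If $nh^2\to\infty$, then $1\le nh^2\le\sqrt{\ln n}$ for large $n$. Hence $\ln h^{-1}/\ln n\to1/2$, which gives the last assertion. \qed

\section{The proof of Theorem \ref{th2}}\label{pf2}

Since $K$ may change sign, we first check that $F_n$ increases near $x_*$. Choose $r>0$ with $I=[x_*-2r,x_*+2r]\subset(a,b)$. Take a grid in $I$ that contains both endpoints, has mesh at most $n^{-2/3}$ and has $O(n^{2/3})$ points. By \eqref{rough} and Chebyshev's inequality, $|D|\le n^{2/5}$ on the grid with probability $1-O(\ell^4n^{-2/15})$. As $F^{\bA_n}$ is monotone and $\F_{c_n}$ is uniformly Lipschitz, we then have $|D|\le2n^{2/5}$ on all of $I$. On this event, for $|x-x_*|\le r$,
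$$
|f_n(x)-(K_h*f_{c_n})(x)|=\frac{|(K_h'*D)(x)|}p\le\frac{Mn^{2/5}}{nh}+\frac1r\int_{|t|>r/h}|tK'(t)|\,dt\longrightarrow0.
$$
Since $K_h*f_{c_n}\to f_c$ uniformly, $f_n>0$ on $[x_*-r,x_*+r]$ with probability tending to one.

By the MP theorem \cite[Theorem 3.6]{BSbook} and the continuity of $\F_c$, we have $\sup_x|F^{\bA_n}(x)-\F_c(x)|\to0$ in probability. The same is then true of $F_n=K_h*F^{\bA_n}$. So, with probability tending to one, $F_n<\alpha$ on $(-\infty,x_*-r]$.

Fix $t\in\R$ and let $y_n=x_\alpha+t\sqrt{\ln n}/p$, so that $y_n\to x_*$. On the events above, $x_{n,\alpha}\le y_n$ holds exactly when $F_n(y_n)\ge\alpha$, that is, when
$$
\frac p{\sqrt{\ln n}}\big(F_n(y_n)-\F_{c_n}(y_n)\big)\ge\frac p{\sqrt{\ln n}}\big(\alpha-\F_{c_n}(y_n)\big).
$$
The right side tends to $-tf_c(x_*)$. By Theorem \ref{th1}, the left side converges in distribution to $N(0,1/(2\pi^2))$. This proves the theorem. \qed

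\section{Appendix}

The following two results are standard.

\begin{lemma}\label{quad}
Under condition 3), let $\bB$ and $\bC$ be nonrandom complex symmetric $p\times p$ matrices, and put $\varepsilon(\bB)=\bs_1^T\bB\bs_1-n^{-1}\tr\bB$. Then $\E\varepsilon(\bB)=0$,
\begin{equation}\label{var}
\E[\varepsilon(\bB)\varepsilon(\bC)]=2n^{-2}\tr\bB\bC,
\end{equation}
and $\|\varepsilon(\bB)\|_2\le\|\varepsilon(\bB)\|_3\le Mn^{-1}\|\bB\|_F$.
\end{lemma}

The identity \eqref{var} follows by expanding the product and using $\E X_{11}^4=3$. The inequality is \cite[Lemma 2.7]{BS98} with exponent $3$, combined with $\tr\big((\bB\bB^*)^{3/2}\big)\le\|\bB\|_F^3$.

\begin{lemma}[{\cite[Theorem 35.12]{Bi}, under Lyapunov's condition}]\label{mclt}
For each $n$ let $U_{n1},\dots,U_{nn}$ be real martingale differences. Suppose that $\sum_k\E_{k-1}U_{nk}^2$ converges in probability to a constant $\sigma^2>0$, and that $\sum_k\E|U_{nk}|^3\to0$. Then $\sum_kU_{nk}$ converges in distribution to $N(0,\sigma^2)$.
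\end{lemma}

\end{document}
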